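\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\QP}{\operatorname{QP}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Peak}{\operatorname{Peak}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title{\bf A Noncommutative Van der Waerden Inequality:\\
Quantum Permanents and Operator Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=(A_1,\dots,A_m)$ be complex $n\times n$ matrices, $n\ge2$, and let $X_1,\dots,X_m$ be independent $d\times d$ standard complex Gaussian matrices. The capacity of $A$ and the quantum permanent of its $d$-th blow-up are
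$$
\Capa(A)=\inf_{Y\succ0}\frac{\det\left(\sum_iA_iYA_i^*\right)}{\det Y},\qquad
\QP_d(A)=\E\Big|\det\Big(\sum_iA_i\otimes X_i\Big)\Big|^2 .
$$
The Van der Waerden inequalities for permanents and mixed discriminants say that $\QP_1(A)\ge\frac{n!}{n^n}\Capa(A)$ for special tuples $A$. For general tuples this is false. We prove that for {\bf every} tuple and every $d>n$
$$
d^{-n^C}\,\frac{(nd)!}{n^{nd}}\,\Capa(A)^d\ \le\ \QP_d(A)\ \le\ d^{2n^2}\,\frac{(nd)!}{n^{nd}}\,\Capa(A)^d ,
$$
where $C$ is an absolute constant. The main term is exact for the completely depolarizing channel.

This is a quantitative form of the Derksen--Makam theorem and a uniform, finite-dimensional counterpart of the Mai--Speicher formula. It implies that one random determinant of size polynomial in $n/\epsilon$ gives the capacity within a factor $e^{\epsilon}$, however ill-conditioned $A$ is.
\end{abstract}

\section{The quantum permanent, the operator capacity and the Van der Waerden inequality}

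Gurvits \cite{G08} proved that a homogeneous H-Stable polynomial $p$ of degree $n$ in $n$ variables, with nonnegative coefficients, satisfies
\begin{equation}\label{vdw}
\frac{n!}{n^n}\Capa(p)\le\frac{\partial^n p}{\partial x_1\cdots\partial x_n}\le\Capa(p),
\qquad \Capa(p)=\inf_{x_i>0}\frac{p(x)}{x_1\cdots x_n}.
\end{equation}
This includes the Van der Waerden bound for permanents and the Bapat bound for mixed discriminants. The infimum in (\ref{vdw}) is taken over a commutative group, the diagonal matrices.

Both sides of (\ref{vdw}) have noncommutative versions, also due to Gurvits \cite{G03}. They are the capacity $\Capa(A)$ of a tuple of matrices, which is the objective function of operator scaling \cite{GGOW}, and the quantum permanent $\QP_1(A)$. He observed that the quantum permanent can vanish when the capacity equals one, and he asked for a polynomial that detects positive capacity. Three later results bear on this question.

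\begin{enumerate}
\item {\bf The Derksen--Makam theorem}\\
If $\Capa(A)>0$ and $d\ge n-1$, then $\det(\sum A_i\otimes X_i)$ is not identically zero on $d\times d$ matrices \cite{DM}. In other words, $\QP_d(A)>0$. The same paper shows that in general $d$ has to grow at least like $\sqrt n$. The proof is algebraic and uses the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. It does not compare the sizes of $\QP_d(A)$ and $\Capa(A)$.

\item {\bf The semiclassical limit}\\
For a linear action of a connected reductive group, the least norm in the orbit closure of $v$ is the exponential growth rate of the invariant part of $v^{\otimes k}$. This is a theorem of Zhang \cite{Z} and of Franks and Walter \cite{FW}. By formula (\ref{inv}) below, it gives the growth rate of $\QP_d(A)$ for a fixed $A$. The Laplace method of \cite{FW} has constants that depend on $A$, and it gives no uniform bound at a prescribed $d$.

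\item {\bf The Mai--Speicher formula}\\
If $s_1,\dots,s_m$ are free semicircular elements, then the Fuglede--Kadison determinant of $\sum A_i\otimes s_i$ equals $e^{-1/2}\Capa(A)^{1/(2n)}$ \cite{MS}. This can be read as a statement about $d=\infty$. To pass to finite matrices one has to control their smallest singular values. Such control has been obtained for a fixed polynomial in Gaussian matrices, see \cite{Han}. Here we need it uniformly in $A$ and with polynomial dependence on $n$.
\end{enumerate}

\subsection{What is proved here}
We show that (\ref{vdw}) has a noncommutative counterpart for all tuples and all $d>n$. It has the correct main term, and its error factor is polynomial in $d$, of degree polynomial in $n$. Thus the inequality is asymptotically sharp already for blow-ups of polynomial size. We do not obtain the exact minimum of $\QP_d$; see Section \ref{comments}.

The proof uses none of the results listed above. It relies on textbook facts: Schur--Weyl duality, the Wishart integral, Mahler's coefficient inequality and, for Corollary \ref{one}, Gaussian concentration and subharmonicity.

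\section{Tuples of Matrices}
Throughout, $n\ge2$ and $N=nd$. The letter $C$ denotes an absolute constant whose value may change from line to line. The symbol $\|\cdot\|$ is the Frobenius norm, and $\|A\|^2=\sum_i\|A_i\|^2$ for a tuple. The $E_{ab}$ are matrix units.

\begin{definition}
Let $A=(A_1,\dots,A_m)$ be a tuple of $n\times n$ complex matrices.
\begin{enumerate}
\item Put $T_A(Y)=\sum_iA_iYA_i^*$. The {\bf capacity} is $\Capa(A)=\inf_{Y\succ0}\det T_A(Y)/\det Y$.
\item $A$ is {\bf doubly stochastic} if $\sum_iA_iA_i^*=\sum_iA_i^*A_i=I$.
\item For a tuple $X=(X_1,\dots,X_m)$ of $p\times q$ matrices, put
$$
L_A(X)=\sum_iA_i\otimes X_i,\qquad \Vol_A(X)=\det\big(L_A(X)^*L_A(X)\big).
$$
Note that $\|L_A(X)\|\le\|A\|\,\|X\|$.
\item A matrix or a tuple is {\bf Gaussian} if its entries are independent standard complex Gaussians, $\E|x|^2=1$. We put $\QP_d(A)=\E|\det L_A(X)|^2$, where $X$ is a Gaussian tuple of $d\times d$ matrices.
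\end{enumerate}
\end{definition}

\begin{example}\label{ex}
\begin{enumerate}
\item Let $(a_{jk})$ be a nonnegative matrix and $A=(\sqrt{a_{jk}}E_{jk})$. Then $\QP_1(A)$ is its permanent. By Hadamard's inequality, $\Capa(A)$ is the capacity of the polynomial $\prod_j\sum_ka_{jk}x_k$. More generally, if the columns of $\sum_ix_iA_i$ are independent, then $\QP_1(A)$ is the mixed discriminant of their covariance matrices.
\item The tuple $(E_{jk}/\sqrt n)$ defines the completely depolarizing channel. It is doubly stochastic, and $\sqrt nL_A(X)$ is a Gaussian $N\times N$ matrix. Hence $\QP_d(A)=N!/n^N$.
\item The three $3\times3$ matrices $(E_{jk}-E_{kj})/\sqrt2$, $j<k$, form a doubly stochastic tuple with $\QP_1(A)=0$ \cite{G03}.
\end{enumerate}
\end{example}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every tuple $A$ of $n\times n$ matrices and every $d>n$,
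\begin{equation}\label{ineq}
d^{-n^C}\,\frac{(nd)!}{n^{nd}}\,\Capa(A)^d\le\QP_d(A)\le d^{2n^2}\,\frac{(nd)!}{n^{nd}}\,\Capa(A)^d .
\end{equation}
\end{theorem}

The average may be replaced by a single sample.

\begin{corollary}\label{one}
There is an absolute constant $C$ with the following property. Let $0<\epsilon<1$ and $d\ge(n/\epsilon)^C$, and let $X$ be a Gaussian tuple of $d\times d$ matrices. Then for every $A$, with probability at least $1-\epsilon$,
$$
e^{-\epsilon}\Capa(A)\le\Big(\frac ed\Big)^n\,|\det L_A(X)|^{2/d}\le e^{\epsilon}\Capa(A).
$$
\end{corollary}

The following standard statements reduce everything to the doubly stochastic case; compare \cite{G03,GGOW}.

\begin{fact}\label{normal}
\begin{enumerate}
\item $\Capa(gAh)=|\det gh|^2\Capa(A)$ for invertible $g,h$, and $\Capa(A)\le(\|A\|^2/n)^n$.
\item A doubly stochastic tuple has capacity $1$.
\item For every $A$ there is a doubly stochastic $A'$ such that $\det L_A(X)=\Capa(A)^{d/2}\det L_{A'}(X)$ for all $d$ and all tuples $X$ of $d\times d$ matrices.
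\end{enumerate}
\end{fact}

\begin{proof}
1. Change variables. For the bound, take $Y=I$ and use the AM/GM inequality.

2. Let $(e_j)$ and $(f_k)$ be orthonormal eigenbases of $T_A(Y)$ and $Y$. The doubly stochastic matrix $\big(\sum_i|e_j^*A_if_k|^2\big)$ maps the eigenvalues of $Y$ to those of $T_A(Y)$. Concavity of the logarithm gives $\det T_A(Y)\ge\det Y$, with equality at $Y=I$.

3. By AM/GM, $\inf_{g,h\in SL_n}\|gAh\|^2=n\Capa(A)^{1/n}$. Let $B$ have the least norm in the closure of this orbit. Then $\det L_B=\det L_A$. The first-order conditions say that $\sum B_iB_i^*$ and $\sum B_i^*B_i$ are scalar. Hence $B=\Capa(A)^{1/(2n)}A'$ with $A'$ doubly stochastic.
\end{proof}

Replacing $A_i$ by $\sum_jU_{ij}A_j$, with $U$ unitary, preserves $T_A$ and amounts to a unitary change of $X$. Zero matrices can be added or dropped. We therefore assume that $m=n^2$ wherever the length of a tuple matters.

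\subsection{The Main Idea}
For a fixed square tuple $X$, the function $B\mapsto\det L_B(X)$ is an invariant polynomial. When it is nonzero, we measure how close it comes to its maximum at $A$ by
$$
\Peak(A,X)=\frac{|\det L_A(X)|^2}{\max_{\|B\|^2=n}|\det L_B(X)|^2}.
$$
Lemma \ref{kernel} shows that {\it one} tuple $X$ with a large value of $\Peak(A,X)$ bounds the Gaussian average from below, however atypical that $X$ is. The lower bound in (\ref{ineq}) therefore follows from the next statement.

\begin{theorem}\label{peak}
If $A$ is doubly stochastic and $d>n$, then there is a tuple $X$ of $d\times d$ matrices with $\Peak(A,X)\ge d^{-n^C}$.
\end{theorem}

We construct $X$ in three steps.
\begin{enumerate}
\item A quantitative regularity lemma gives the crude bound $e^{-d^C}$. This suffices when $d$ is at most polynomial in $n$ (Section \ref{small}).
\item For slightly rectangular blow-ups, a negative moment of $\Vol_A$ can be estimated directly. This gives the correct main term (Section \ref{rect}).
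\item We glue tall and wide blocks into a square one. What remains is a determinant on their cokernels and kernels. Its size does not depend on $d$, so the crude bound applies to it (Section \ref{glue}).
\end{enumerate}

\section{Gaussian Moments}
Let $\Lambda$ be the projector onto the antisymmetric tensors in $(\C^n\otimes\C^d)^{\otimes r}$, and let $R$ be its partial trace over $(\C^d)^{\otimes r}$. For $\mathbf i=(i_1,\dots,i_r)$ write $A_{\mathbf i}=A_{i_1}\otimes\dots\otimes A_{i_r}$. The next identity is a form of Wick's formula; the case $d=1$, $r=n$ appears in \cite{G03}.

\begin{fact}\label{wick}
If $X$ is a Gaussian tuple of $d\times d$ matrices, then
$$
\E\|\wedge^rL_A(X)\|^2=r!\sum_{\mathbf i}\tr(RA_{\mathbf i}RA_{\mathbf i}^*).
$$
\end{fact}

\begin{proof}
Write $L_A(X)=\sum_ex_eM_e$, where $M_{(i,a,b)}=A_i\otimes E_{ab}$. Then
$$
\wedge^rL_A(X)=\sum_{e_1,\dots,e_r}x_{e_1}\cdots x_{e_r}\,\Lambda(M_{e_1}\otimes\dots\otimes M_{e_r})\Lambda .
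$$
The coefficients are symmetric in $e_1,\dots,e_r$. Hence the expectation is $r!$ times the sum of their squared norms. Now use $\sum_{a,b}E_{ab}ZE_{ab}^*=(\tr Z)I$.
\end{proof}

\begin{lemma}\label{upper}
Let $A$ be doubly stochastic, $d\ge2$, $\tau\ge0$, and $L=L_A(X)$ for a Gaussian tuple $X$ of $d\times d$ matrices. Then
$$
\E\det(\tau I+L^*L)\le d^{n^2}\,d!^n\,e^{2n\sqrt{d\tau}}.
$$
Consequently $\QP_d(B)\le d^{n^2}d!^n\Capa(B)^d$ for every tuple $B$.
\end{lemma}

\begin{proof}
The tuple $(A_{\mathbf i})$ is doubly stochastic. By Cauchy--Schwarz,
$$
\sum_{\mathbf i}\tr(RA_{\mathbf i}RA_{\mathbf i}^*)\le\Big(\sum_{\mathbf i}\|RA_{\mathbf i}\|^2\sum_{\mathbf i}\|RA_{\mathbf i}^*\|^2\Big)^{1/2}=\tr R^2 .
$$
The right side is the value for the one-element tuple $(I)$. Since $\det(\tau I+L^*L)=\sum_r\tau^{N-r}\|\wedge^rL\|^2$, our expectation is at most $\E\det(\tau I+G^*G)^n$, where $G$ is a Gaussian $d\times d$ matrix.

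A principal minor of $G^*G$ of order $d-k$ is a product of independent Gamma variables with shapes $k+1,\dots,d$. The Gamma variable with shape $j$ has $L^n$-norm at least $j$. So the minor has $L^n$-norm at most $H^{1/n}/k!$, where
$$
H=\E|\det G|^{2n}=\prod_{i=0}^{n-1}\frac{(d+i)!}{i!}\le d!^n(d+1)^{n(n-1)/2}\le d^{n^2}d!^n .
$$
Minkowski's inequality and $\sum_k\binom dk\tau^k/k!\le e^{2\sqrt{d\tau}}$ give the first claim. The second follows from Fact \ref{normal}, with $\tau=0$.
\end{proof}

The number $N!/d!^n$ is the largest of at most $(N+1)^n$ multinomial coefficients with sum $n^N$. For $d>n$ this gives
\begin{equation}\label{multi}
d^{-2n}\,d!^n\le\frac{N!}{n^N}\le d!^n .
\end{equation}
Lemma \ref{upper} and (\ref{multi}) prove the upper bound in Theorem \ref{main}.

\begin{lemma}\label{kernel}
If $X$ is a tuple of $d\times d$ matrices with $\det L_A(X)\ne0$, then
$$
\QP_d(A)\ge(N+1)^{-n^4}\,\frac{N!}{n^N}\,\Peak(A,X).
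$$
\end{lemma}

\begin{proof}
Take $r=N$ in Fact \ref{wick}. Now $\Lambda$ has rank one, and its range is fixed pointwise by $SU(n)$. Hence $R$ has trace one and is supported on the $SU(n)$-invariants in $(\C^n)^{\otimes N}$. It also commutes with $S_N$. By Schur--Weyl duality these invariants form an irreducible $S_N$-module. So $R=\Pi/f$, where $\Pi$ is the projector onto them and $f\le n^N$ is its rank. Therefore
\begin{equation}\label{inv}
\QP_d(A)=\frac{N!}{f^2}\sum_{\mathbf i}\|\Pi A_{\mathbf i}\Pi\|^2=\frac{N!}{f^2}\,\|PA^{\otimes N}\|^2 .
\end{equation}
Here $A$ is regarded as a vector in $\C^M$, $M=n^4$, and $P$ projects onto the $SU(n)\times SU(n)$-invariant tensors.

Write $F(B)=\det L_B(X)=\langle\phi,B^{\otimes N}\rangle$ with $\phi$ symmetric. Since $F$ is invariant, $P\phi=\phi$. Thus $|F(A)|\le\|\phi\|\,\|PA^{\otimes N}\|$. For a Gaussian tuple $B$,
$$
N!\,\|\phi\|^2=\E|F(B)|^2\le\frac{\E\|B\|^{2N}}{n^N}\max_{\|B\|^2=n}|F(B)|^2,
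$$
and $\E\|B\|^{2N}=N!\binom{N+M-1}{N}\le N!\,(N+1)^M$. Substitute these bounds and $f\le n^N$ into (\ref{inv}).
\end{proof}

The next lemma is the source of the main term in our lower bound.

\begin{lemma}\label{neg}
Let $B$ be a tuple of $\nu\times\nu$ matrices with $\Capa(B)>0$. Let $X$ be a Gaussian tuple of $p\times q$ matrices, where $q\ge\nu$ and $p\ge q+\nu^2$. Then
$$
\E\,\Vol_B(X)^{-1}\le\frac{q^{\nu^2}}{q!^{\nu}\,\Capa(B)^q}.
$$
\end{lemma}

\begin{proof}
The $B_i$ have no common kernel, because $\Capa(B)>0$. Under $B\mapsto Bh$ both sides are multiplied by $|\det h|^{-2q}$. So we may assume that $\sum B_i^*B_i=I$. Then $T_B$ preserves the trace and $c=\Capa(B)\le1$.

Identify a vector $v\in\C^\nu\otimes\C^q$ with a $\nu\times q$ matrix. The $p$ columns of $L_B(X)v=\sum_iB_ivX_i^{\mathsf T}$ are independent Gaussian vectors with covariance $T_B(vv^*)$. The Gaussian and Wishart integrals give
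$$
\E\,\Vol_B(X)^{-1}=\pi^{-\nu q}\int\E\, e^{-\|L_B(X)v\|^2}dv
=\frac1{\Gamma_\nu(q)}\int_{Y\succ0}\frac{(\det Y)^{q-\nu}}{\det(I+T_B(Y))^p}\,dY,
$$
where $\Gamma_\nu(q)=\pi^{\nu(\nu-1)/2}\prod_{j=1}^\nu(q-j)!$. We have $\det(I+T_B(Y))\ge c\det Y$ and $\det(I+T_B(Y))\ge1+\tr Y$. Hence the last integrand is at most $c^{-q}(1+\tr Y)^{-\nu^2-1}$. In polar coordinates,
$$
\int_{Y\succ0}(1+\tr Y)^{-\nu^2-1}dY=\frac{\Gamma_\nu(\nu)}{(\nu^2)!}\le\pi^{\nu(\nu-1)/2}.
$$
It remains to use $(q-j)!\ge q!/q^j$.
\end{proof}

\section{Small Blow-ups}\label{small}
The regularity lemma \cite{IQS} says that the generic rank of $L_A(X)$ is divisible by $d$. We need a version for singular values. The clock and shift matrices in our proof take the place of the cyclic division algebra used in \cite{IQS}.

\begin{lemma}\label{reg}
Let $X$ be a Gaussian tuple of $d\times d$ matrices, and let $\sigma_1\le\dots\le\sigma_N$ be the singular values of $L_A(X)$. If $1\le k<d$ and $\sigma_{k+1}>0$ almost surely, then
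$$
\E\log\sigma_k\ge\E\log\sigma_{k+1}-CN^3 .
$$
\end{lemma}

\begin{proof}
Let $U_g$, $g\in\mathbb Z_d^2$, be the Weyl matrices, that is, the products of a power of the cyclic shift and a power of $\operatorname{diag}(e^{2\pi ij/d})$. The matrices $U_g/\sqrt d$ form an orthonormal basis. Let $x\in\C^D$, $D=N^2$, list the coordinates of all the $X_i$ in this basis. Conjugating all the $X_i$ by a Weyl matrix multiplies each coordinate by a root of unity.

Put $W_j(x)=\wedge^{N-j}L_A(X)$, so that $\|W_j(x)\|_{\op}=\sigma_{j+1}\cdots\sigma_N$ and
\begin{equation}\label{ratio}
\frac{\sigma_k}{\sigma_{k+1}}=\frac{\|W_{k-1}(x)\|_{\op}\,\|W_{k+1}(x)\|_{\op}}{\|W_k(x)\|_{\op}^2}.
\end{equation}
Let $a_j$ be the largest operator norm of a coefficient of the polynomial $W_j$. By assumption $a_k>0$.

\medskip\noindent{\bf 1. Averages and coefficients.} If $a_j>0$, then
\begin{equation}\label{mahler}
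\big|\,\E\log\|W_j(x)\|_{\op}-\log a_j\big|\le N^3 .
\end{equation}
The upper bound follows from $\|W_j(x)\|_{\op}\le a_j(\sum_e|x_e|)^{N-j}$. For the lower bound, choose unit vectors $\xi,\eta$ such that the scalar polynomial $\xi^*W_j\eta$ has a term $a_jx^\beta$. Its degree in each variable is at most $N$. By Mahler's inequality, the average of $\log|\xi^*W_j\eta|$ over the phases of the $x_e$ is at least $\log(2^{-ND}a_j|x^\beta|)$. Finally, $\E\log|x_e|>-1$.

\medskip\noindent{\bf 2. A point where one monomial dominates.} Write $W_k=\sum_\beta c_\beta x^\beta$ and put $\rho=1000D$. Choose $\alpha$ to maximize $\|c_\alpha\|_{\op}\,\rho^{\|\alpha\|^2}$, and let $z_e=\rho^{2\alpha_e}$. Then
$$
\|c_\beta z^\beta\|_{\op}\le\rho^{-\|\alpha-\beta\|^2}\|c_\alpha z^\alpha\|_{\op},\qquad
\sum_{\beta\ne\alpha}\rho^{-\|\alpha-\beta\|^2}\le(1+3/\rho)^D-1<0.004 .
$$
In particular $\|W_k(z)\|_{\op}\ge0.99\,a_k$. If $z'$ is obtained from $z$ by conjugating with a Weyl matrix $U$, then for some root of unity $\zeta$
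\begin{equation}\label{close}
\|W_k(z')-\zeta W_k(z)\|_{\op}\le0.01\,\|W_k(z)\|_{\op}.
\end{equation}

\medskip\noindent{\bf 3. There is no gap at this point.} Suppose that $\sigma_k/\sigma_{k+1}\le0.01$ at $z$. Let $V$ be the span of the right singular vectors for $\sigma_{k+1},\dots,\sigma_N$, and let $V'=(I\otimes U)V$. Their unit Pl\"ucker vectors $\omega$ and $\omega'$ are top right singular vectors of $W_k(z)$ and $W_k(z')$, and these two matrices have the same norm. The second singular value of $W_k(z)$ is at most $0.01$ times the first. So (\ref{close}) gives
$$
0.99^2\le\frac{\|W_k(z)\omega'\|^2}{\|W_k(z)\|_{\op}^2}\le|\langle\omega,\omega'\rangle|^2+0.01^2 .
$$
The number $|\langle\omega,\omega'\rangle|$ is the product of the cosines of the principal angles between $V$ and $V'$. Hence the orthogonal projectors satisfy $\|P_V-P_{V'}\|_{\op}\le\sqrt{0.02}<1/2$.

The average of $P_{V'}$ over all Weyl matrices $U$ has the form $Q\otimes I_d$. It is at distance less than $1/2$ from $P_V$, so it has exactly $N-k$ eigenvalues above $1/2$. Thus $d$ divides $k$, which is a contradiction.

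\medskip\noindent{\bf 4. Conclusion.} The ratio (\ref{ratio}) exceeds $0.01$ at $z$, and $\|W_{k\pm1}(z)\|_{\op}\le a_{k\pm1}(D\rho^{2N})^N$. Therefore $a_{k-1}a_{k+1}\ge e^{-CN^3}a_k^2$. Take logarithms and expectations in (\ref{ratio}), and apply (\ref{mahler}).
\end{proof}

\begin{proposition}\label{crude}
For every tuple $A$ of $n\times n$ matrices, of any length, and every $d>n$, there is a tuple $X$ of $d\times d$ matrices with
$$
\|X\|=1,\qquad|\det L_A(X)|^2\ge e^{-d^C}\Capa(A)^d .
$$
\end{proposition}

\begin{proof}
We may assume that $A$ is doubly stochastic and $m=n^2$. Let $L_d=L_A(X)$ for a Gaussian tuple $X$ of $d\times d$ matrices. It suffices to prove that
\begin{equation}\label{least}
\E\log\sigma_1(L_d)\ge-d^C,
\end{equation}
since then $\E\log\big(|\det L_d|/\|X\|^N\big)\ge-d^C$ with a larger $C$.

First let $d>n^3$. Add $n^2$ Gaussian rows to each $X_i$, and call the resulting blow-up $\tilde L$. Lemma \ref{neg} and Jensen's inequality give $\E\log\det(\tilde L^*\tilde L)\ge-n^2\log d$. Also $\E\log\|\tilde L\|^2\le C\log d$. Hence $\E\log\sigma_{\min}(\tilde L)\ge-d^C$. The matrix $\tilde L$ has $n^3$ more rows than $L_d$, so by interlacing $\sigma_{n^3+1}(L_d)\ge\sigma_{\min}(\tilde L)$. Lemma \ref{reg}, applied with $k=n^3,\dots,1$, now gives (\ref{least}).

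For $n<d\le n^3$ we descend in $d$, as in \cite{DM}. The matrix $L_d$ is obtained from $L_{d+1}$ by deleting $n$ columns and $n$ rows. Hence $\sigma_{n+1}(L_d)\ge\sigma_1(L_{d+1})$. Lemma \ref{reg}, applied with $k=n,\dots,1$, gives
$$
\E\log\sigma_1(L_d)\ge\E\log\sigma_1(L_{d+1})-n^C .
$$
There are at most $n^3$ such steps.
\end{proof}

\section{Large Blow-ups}
In this section $A$ is doubly stochastic, and
$$
r=n^2+1,\qquad \nu=nr,\qquad s=\nu^2,\qquad t=ns+1 .
$$
All four numbers are at most $n^C$.

\subsection{Rectangular blocks}\label{rect}

\begin{proposition}\label{tall}
Let $q\ge\nu$ and $p=q+s$. There are a number $1\le K\le p^{n^C}$ and a tuple $X$ of $p\times q$ matrices with the following properties.
\begin{enumerate}
\item $\Vol_A(X)\ge q!^n/K$.
\item $\Vol_B(X)\le Kq!^n$ for every $B$ with $\|B\|^2=n$.
\item Let the columns of the $np\times ns$ matrix $u$ be an orthonormal basis of the orthogonal complement of the range of $L_A(X)$. Then
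$$
\det\big(u^*(Y\otimes I_p)u\big)\ge(\det Y)^s/K\qquad\text{for all }Y\succ0 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be Gaussian. We discard three events, each of probability at most $0.1$.

\medskip\noindent{\bf 1.} By Lemma \ref{neg}, $\Vol_A(X)\ge q!^n/(10q^{n^2})$ with probability at least $0.9$.

\medskip\noindent{\bf 2.} Fix $B$ with $\|B\|^2=n$. Let $B^+$ consist of $B$ and the $n^2$ matrices $E_{jk}/\sqrt{np}$. Then $\|B^+\|^2=n(1+1/p)$, so Fact \ref{normal} and Lemma \ref{upper} give
$$
\QP_p(B^+)\le e^np^{n^2}p!^n .
$$
The Gaussian $p\times p$ blow-up of $B^+$ is that of $B$ plus $G/\sqrt{np}$, where $G$ is an independent Gaussian $np\times np$ matrix. Split its columns into the $nq$ columns of the $p\times q$ blow-up and the remaining $ns$ columns. The squared modulus of its determinant is the Gram determinant of the first group times $|\det(S+G'/\sqrt{np})|^2$. Here $G'$ is a Gaussian $ns\times ns$ matrix, independent of $S$ and of the first group.

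Homogeneous polynomials of different degrees in $G'$ are orthogonal. So the conditional mean of the last factor is at least $(np)^{-ns}$. The Gram determinant is a sum of squared moduli of minors, so by the same orthogonality removing $G$ does not increase its mean. Hence
$$
\E\,\Vol_B(X)\le(np)^{ns}\QP_p(B^+)\le p^{n^C}q!^n .
$$
A homogeneous polynomial $F$ of degree $k$ on $\C^M$ satisfies $\max|F|^2\le\binom{k+M-1}{k}\operatorname{avg}|F|^2$ on a sphere centered at the origin. Apply this to each maximal minor of $L_B(X)$, as a polynomial in $B$. We get
$$
\E\max_{\|B\|^2=n}\Vol_B(X)\le(nq+1)^{n^4}p^{n^C}q!^n .
$$
Thus Property 2 holds with probability at least $0.9$, with a constant $1\le K_1\le p^{n^C}$.

\medskip\noindent{\bf 3.} For $Y\succ0$ put $g=(\det Y)^{1/(2n)}Y^{-1/2}$. Jacobi's identity for complementary minors gives
\begin{equation}\label{jacobi}
\frac{\det\big(u^*(Y\otimes I_p)u\big)}{(\det Y)^s}=\frac{\Vol_{gA}(X)}{\Vol_A(X)} .
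\end{equation}
The tuple $(gA_i\otimes I_r)$ of $\nu\times\nu$ matrices has capacity $1$, by Fact \ref{normal}. Its value of $\Vol$ is $\Vol_{gA}(X)^r$. So Lemma \ref{neg} gives, for every fixed $Y$ and $\eta>0$,
\begin{equation}\label{tail}
\Pr\big(\Vol_{gA}(X)\le\eta\,q!^n\big)\le q^s\eta^r .
\end{equation}

For an orthogonal projector $P$ on $\C^n$ of rank $j\ge1$, let $\lambda(P)$ be the $sj$-th largest eigenvalue of $u^*(P\otimes I_p)u$. Fix $P$ and $0<\delta<1$, and take $Y=P+\delta(I-P)$. Suppose that $\lambda(P)<\delta$. Then $u^*(Y\otimes I_p)u\preceq I$ has at least $s(n-j)+1$ eigenvalues not exceeding $2\delta$. Since $(\det Y)^s=\delta^{s(n-j)}$, the left side of (\ref{jacobi}) is at most $2^{ns}\delta$. If Property 2 holds, this forces $\Vol_{gA}(X)\le2^{ns}K_1\delta\,q!^n$.

The nonzero projectors have a $\delta/2$-net in operator norm, consisting of at most $(5/\delta)^{n^2}$ projectors. By (\ref{tail}) and $r=n^2+1$, the probability that Property 2 holds and $\lambda(P)<\delta$ for some $P$ in the net is at most
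$$
5^{n^2}q^s(2^{ns}K_1)^r\,\delta .
$$
Choose $\delta$ to make this equal to $0.1$. Then $1/\delta\le p^{n^C}$.

Projectors at distance less than $1$ have equal rank. So, outside the three discarded events, $\lambda(P)\ge\delta/2$ for all $P$. Let $Y$ have eigenvalues $y_1\ge\dots\ge y_n$, and let $P_j$ project onto its first $j$ eigenvectors. Since $Y\succeq y_jP_j$, the $sj$-th largest eigenvalue of $u^*(Y\otimes I_p)u$ is at least $y_j\delta/2$. Multiplying these bounds gives Property 3 with the constant $(2/\delta)^{ns}\le p^{n^C}$.
\end{proof}

\subsection{Gluing}\label{glue}
Apply Proposition \ref{tall} to $A$ and to the doubly stochastic tuple $A^*=(A_i^*)$, with the same $q$ and a common $K$. Call the resulting tuples $X'$ and $X''$, and the matrices from Property 3 respectively $u$ and $v$. Define a new tuple of $ns\times ns$ matrices:
$$
\hat A_{i,a,b}=u^*(A_i\otimes E_{ab})v,\qquad 1\le i\le m,\quad 1\le a,b\le p .
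$$

\begin{lemma}\label{residual}
$\Capa(\hat A)\ge K^{-2}$.
\end{lemma}

\begin{proof}
For $S\succ0$, let $\Phi(S)$ be the partial trace of $vSv^*$ over $\C^p$. Then
$$
T_{\hat A}(S)=u^*\big(T_A(\Phi(S))\otimes I_p\big)u .
$$
Put $Y=(\Phi(S)+\eta I)^{-1}$ with $\eta>0$. Then $\tr\big(S\,v^*(Y\otimes I_p)v\big)=\tr(Y\Phi(S))\le ns$. By AM/GM and Property 3 for $v$,
$$
1\ge\det S\,\det\big(v^*(Y\otimes I_p)v\big)\ge\det S\,(\det Y)^s/K .
$$
Letting $\eta\to0$ gives $(\det\Phi(S))^s\ge\det S/K$. Property 3 for $u$ and $\Capa(A)=1$ now give
$$
\det T_{\hat A}(S)\ge K^{-1}\big(\det T_A(\Phi(S))\big)^s\ge K^{-1}(\det\Phi(S))^s\ge K^{-2}\det S. \qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{peak} and \ref{main}]
Suppose first that $d\le(2\nu+s)t+n$, so that $d\le n^C$. The tuple from Proposition \ref{crude} then satisfies $\Peak(A,X)\ge e^{-d^C}n^{-N}$, which is at least $d^{-n^C}$ for a larger $C$.

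Otherwise write
$$
d=(2q+s)t+d_0,\qquad q\ge\nu,\qquad n<d_0\le n+2t .
$$
With this $q$ and $p=q+s\le d$, form $X'$, $X''$ and $\hat A$ as above. We use Proposition \ref{crude} twice. Applied to $A$, it gives a tuple $X^0$ of $d_0\times d_0$ matrices. Applied to $\hat A$, which is allowed because $t>ns$, it gives a tuple $Z=(Z_{i,a,b})$ of $t\times t$ matrices. Both have norm one, and
\begin{equation}\label{two}
|\det L_A(X^0)|^2\ge e^{-d_0^C},\qquad|\det L_{\hat A}(Z)|^2\ge e^{-t^C}K^{-2t}.
\end{equation}
Put $\tilde Z_i=\sum_{a,b}E_{ab}\otimes Z_{i,a,b}$, so that $\|\tilde Z\|=1$. Define the $d\times d$ matrices
$$
X_i=\begin{pmatrix}X_i'\otimes I_t&\tilde Z_i&0\\0&(X_i'')^*\otimes I_t&0\\0&0&X_i^0\end{pmatrix}.
$$
The row blocks have sizes $pt,qt,d_0$, and the column blocks have sizes $qt,pt,d_0$.

Let $B$ be any tuple. If $\Vol_B(X')$ or $\Vol_{B^*}(X'')$ vanishes, then $\det L_B(X)=0$. Otherwise define $u_B$ and $v_B$ from $B$ as $u$ and $v$ were defined from $A$. Split the first row block of $L_B(X)$ into the range of $L_B(X')\otimes I_t$ and its orthogonal complement. Split the second column block into the kernel of $L_{B^*}(X'')^*\otimes I_t$ and its orthogonal complement. The matrix becomes block triangular with square diagonal blocks, and
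\begin{align*}
|\det L_B(X)|^2={}&\Vol_B(X')^t\,\Vol_{B^*}(X'')^t\\
&\times\big|\det\big((u_B\otimes I_t)^*L_B(\tilde Z)(v_B\otimes I_t)\big)\big|^2\,|\det L_B(X^0)|^2 .
\end{align*}

If $\|B\|^2=n$, then $L_B(\tilde Z)$ and $L_B(X^0)$ have norm at most $\sqrt n$. By Property 2,
$$
|\det L_B(X)|^2\le(Kq!^n)^{2t}\,n^{n(st+d_0)} .
$$
For $B=A$, the matrix in the third factor is $L_{\hat A}(Z)$. By Property 1 and (\ref{two}),
$$
|\det L_A(X)|^2\ge(q!^n/K)^{2t}\,K^{-2t}\,e^{-t^C-d_0^C}.
$$
The factorials cancel in the ratio. Since $K\le d^{n^C}$ and $s,t,d_0\le n^C$, we get
$$
\Peak(A,X)\ge K^{-6t}\,e^{-t^C-d_0^C}\,n^{-n(st+d_0)}\ge d^{-n^C}
$$
for a larger $C$. This proves Theorem \ref{peak}. Lemma \ref{kernel} gives the lower bound in (\ref{ineq}) for doubly stochastic tuples, and Fact \ref{normal} extends it to all tuples.
\end{proof}

\section{A Single Determinant}

\begin{proof}[\bf Proof of Corollary \ref{one}]
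By Fact \ref{normal} we may assume that $A$ is doubly stochastic and $m=n^2$. Put $\delta=\epsilon/4$, and write $a\lesssim b$ for $a\le(\delta^{-1}n\log d)^Cb$. Let
$$
\mu=n\log d!,\qquad\varphi(X)=\log|\det L_A(X)|^2,\qquad h(X)=\log\det\big(I+L_A(X)^*L_A(X)\big).
$$
The function $\varphi$ is plurisubharmonic and $\varphi\le h$. The function $h$ is $n\sqrt d$-Lipschitz, because $\log(1+\sigma^2)$ is $1$-Lipschitz and $\|L_A(X)\|\le\sqrt n\|X\|$. By Stirling's formula, it suffices to show that $|\varphi(X)-\mu|\lesssim\sqrt d$ with probability at least $1-4\delta$.

\medskip\noindent{\bf 1. A large value not far away.} Theorem \ref{main} and (\ref{multi}) give $\E e^{\varphi}\ge d^{-n^C}e^\mu$. Lemma \ref{upper}, applied to $(A_i\otimes I_2)$, gives $\E e^{2\varphi}\le d^{4n^2}e^{2\mu}$. By the Paley--Zygmund inequality, the closed set $\mathcal E=\{e^\varphi\ge\frac12\E e^\varphi\}$ has Gaussian measure at least $d^{-n^C}$. By Gaussian concentration there is a number $\ell$, with $1\le\ell\lesssim1$, such that $X$ is within distance $\ell$ of $\mathcal E$ with probability at least $1-\delta$. By Lemma \ref{upper} with $\tau=1$, we have $h(X)-\mu\lesssim\sqrt d$ with probability at least $1-\delta$.

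Fix $X$ with both properties. The Lipschitz bound and $h\ge\varphi$ show that $|h-\mu|\lesssim\sqrt d$ on the ball of radius $3\ell$ around $X$.

\medskip\noindent{\bf 2. A large value very close.} Let $M(\rho)$ be the maximum of $\varphi$ on the ball of radius $\rho$ around $X$. By the three circles theorem, $M$ is convex in $\log\rho$. By Step 1, $|M(\ell)-\mu|\lesssim\sqrt d$ and $|M(3\ell)-\mu|\lesssim\sqrt d$. Convexity gives $\mu-M(\delta/N)\lesssim\sqrt d$. Thus there is $X^+$ with $\|X^+-X\|\le\delta/N$ and $\mu-\varphi(X^+)\lesssim\sqrt d$.

\medskip\noindent{\bf 3. Smoothing.} Let $G$ be an independent Gaussian tuple, so that $\E\|G/N\|\le1$. Then
$$
\E|h(X^++G/N)-\mu|\lesssim\sqrt d,\qquad\E\,\varphi(X^++G/N)\ge\varphi(X^+),
$$
the latter by subharmonicity. As $h-\varphi\ge0$, it follows that $\E|\varphi(X^++G/N)-\mu|\lesssim\sqrt d$.

The laws of $X^++G/N$ and $X+G/N$ are within $\delta$ in total variation. By Markov's inequality, $|\varphi(X+G/N)-\mu|\lesssim\sqrt d$ with probability at least $1-2\delta$ over $G$, and hence at least $1-4\delta$ over $(X,G)$. Finally, $X+G/N$ has the law of $\sqrt{1+N^{-2}}\,X$, and this dilation changes $\varphi$ by less than $1$.
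\end{proof}

\section{Comments}\label{comments}
\begin{enumerate}
\item Theorem \ref{main} stops short of the exact analogue of the Van der Waerden conjecture, which would be
\begin{equation}\label{conj}
\QP_d(A)\ge\frac{(nd)!}{n^{nd}}\qquad\text{for all doubly stochastic }A\text{ and all }d>n .
\end{equation}
We have not proved (\ref{conj}). It does hold, for every $d\ge1$, when $T_A$ is self-adjoint and positive semidefinite for the trace inner product. Indeed, $T_A^{\otimes N}$ then dominates the projector onto the scalar matrices. So Fact \ref{wick} with $r=N$ gives $\QP_d(A)\ge N!\,(\tr R)^2/n^N=N!/n^N$. This parallels the Marcus--Newman theorem on positive semidefinite doubly stochastic matrices.

\item The constant $C$ produced by our proof is large, and we have not optimized it. The two sides of (\ref{ineq}) must differ by some power of $d$. For the tuple $(I)$ and fixed $n$, the ratio of $\QP_d$ to the value in Example \ref{ex}(2) has order $d^{(n^2-1)/2}$.

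\item Corollary \ref{one} computes the capacity without scaling and without iteration. By Fact \ref{normal}, its estimator is exactly $\Capa(A)$ times the estimator for a doubly stochastic tuple. This is why $d$ does not depend on the entries of $A$.

\item The induction in \cite{G08} removes one variable at a time and keeps a positive fraction of the capacity at each step. Example \ref{ex}(3) shows that no such scheme can work for general tuples at $d=1$. Our proof confines that obstruction to the tuple $\hat A$, whose matrices have size independent of $d$, and removes it there by the divisibility argument of Lemma \ref{reg}.
\end{enumerate}

\end{document}
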